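\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Equilibrium Measures for Inducing Schemes]
{A Short Proof of Existence and Uniqueness of Equilibrium Measures for Inducing Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Pesin and Senti described a class of potentials for which a smooth interval map with an inducing scheme has exactly one equilibrium measure among the liftable measures. We prove their theorem directly from textbook ergodic theory. The measure is obtained from periodic orbits, and its extremal property from Jensen's inequality. No result on the thermodynamics of Markov shifts is assumed.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the variational problem
$$
\sup\Bigl\{h_\mu(f)+\int\varphi\,d\mu\Bigr\}
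$$
for a smooth interval map $f$ and a \emph{potential} $\varphi$. An \emph{inducing scheme} models part of the dynamics of $f$ by a tower of height $\tau$ over a full shift on countably many symbols. The invariant measures that come from the tower are called \emph{liftable}. The main theorem of Pesin and Senti \cite[Theorem 4.1]{PS05} gives conditions on $\varphi$ under which the supremum over liftable measures is attained exactly once. We prove it under the original hypotheses as Theorem~\ref{main}.

The proof outlined in \cite{PS05} and completed in \cite{PS08} rests on the theory of countable Markov shifts due to Mauldin and Urba\'nski \cite{MU}, Sarig \cite{S99,S03}, and Buzzi and Sarig \cite{BS}. From this theory it takes the variational principle for the Gurevich pressure, the existence of Gibbs measures and the uniqueness of equilibrium measures. It also needs a perturbation argument to show that the normalized potential has zero pressure, and Zweim\"uller's entropy formula \cite{Z}. The later versions in \cite{PSZ,CWZ} follow the same plan. Gibbs measures are usually built with transfer operators, or by solving the problem on finite alphabets and proving that the solutions are tight (see \cite{MU,IY,KR}).

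We dispense with transfer operators, finite subsystems, the variational principle and continuity of the pressure. Three observations make this possible. First, the weighted periodic orbit measures on the \emph{whole} countable shift are already invariant and obey uniform Gibbs bounds, so dominated convergence produces the Gibbs measure. Second, Jensen's inequality for a single symbol bounds $\int\tau$ along any maximizing sequence, and this gives zero pressure at once. Third, the inducing times of a smooth map satisfy $\sum L^{-\tau}\le1$ for some $L$, so partitions of infinite entropy never arise.

The method owes most to Bowen \cite{B74,B75}. On compact spaces, the construction from periodic orbits, the proof of ergodicity from the Gibbs bounds and the entropy argument for uniqueness are his; the last goes back to Adler and Weiss \cite{AW}. The results of Section~\ref{shift} are known (see \cite{MU,S03,IY}), and our proofs are short forms of Bowen's arguments. Climenhaga, Thompson and Wang \cite{CTW} extend his approach to flows on locally compact spaces. The idea that nearly maximizing measures cannot escape up a tower appears in Bruin and Todd \cite{BT} and in Iommi and Todd \cite{IT}. The entropy formula of \cite{Z} is derived below along the well-known principle that a countable-to-one factor map preserves entropy.

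\section{Inducing Schemes}\label{schemes}

Let $f$ be a $C^1$ map of a compact interval $I$. Let $S$ be a nonempty, at most countable family of disjoint open intervals in $I$, with union $\mathcal W$, and let $\tau\colon S\to\{1,2,\dots\}$. The pair $\{S,\tau\}$ is an \emph{inducing scheme} if:
\begin{enumerate}
\item[(H1)] for each $J\in S$, $f^{\tau(J)}$ maps $\bar J$ homeomorphically onto a set containing $\mathcal W$;
\item[(H2)] for each $\omega=(J_0,J_1,\dots)\in\Sigma:=S^{\mathbb N}$, the set
$$
\bar J_0\cap f^{-\tau(J_0)}(\bar J_1)\cap f^{-\tau(J_0)-\tau(J_1)}(\bar J_2)\cap\cdots
$$
has exactly one point, denoted by $\kappa(\omega)$.
\end{enumerate}
For $x\in J\in S$ put $\tau(x)=\tau(J)$ and $F(x)=f^{\tau(x)}(x)$, and let
$$
W:=\bigcap_{n\ge0}F^{-n}(\mathcal W).
$$
Write $\mathcal N$ for the set of ergodic $F$-invariant Borel probability measures $\nu$ on $W$ with $Q_\nu:=\int\tau\,d\nu<\infty$. The \emph{lift} of $\nu\in\mathcal N$ is
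$$
\pi(\nu):=\frac1{Q_\nu}\sum_{J\in S}\sum_{k=0}^{\tau(J)-1}f^k_*(\nu|J),
$$
and $\mathcal M^*(f):=\pi(\mathcal N)$ is the class of \emph{liftable} measures.

Let $\sigma$ be the shift on $\Sigma$, and let $[u]$ be the cylinder of sequences that begin with the word $u$. We denote by $K$ the open interval $(\inf\mathcal W,\sup\mathcal W)$, and we set
$$
\Sigma_0:=\{\omega=(J_n)\in\Sigma:\ \kappa(\sigma^n\omega)\in J_n\text{ for all }n\ge0\}.
$$

\begin{proposition}\label{coding}
The map $\kappa\colon\Sigma_0\to W$ is a homeomorphism conjugating $\sigma$ to $F$. If $W\ne\emptyset$, then $m(\Sigma_0)=1$ for every ergodic $\sigma$-invariant probability measure $m$ that is positive on all cylinders.
\end{proposition}

\begin{proof}
The finite intersections in (H2) are nested compact sets shrinking to a point, so $\kappa$ is continuous. Also $\kappa(\sigma\omega)=f^{\tau(J_0)}(\kappa(\omega))$. Hence $\kappa|\Sigma_0$ is a conjugacy, whose inverse is the continuous map sending $x\in W$ to its itinerary under $F$.

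The open set $U:=\kappa^{-1}(K)$ contains $\Sigma_0\neq\emptyset$, so $m(U)>0$. By (H1), $f^{\tau(J)}$ sends the endpoints of $J$ to the endpoints of an interval containing $K$, and these lie outside $K$. Thus $\sigma\omega\in U$ implies $\kappa(\omega)\in J_0\subset K$. It follows that $\sigma^{-1}U\subset U$, so $m(U)=1$ by ergodicity, and that $\bigcap_n\sigma^{-n}U\subset\Sigma_0$.
\end{proof}

From now on we identify measures on $W$ with measures on $\Sigma$ carried by $\Sigma_0$.

Besides Birkhoff's theorem, Kolmogorov's extension theorem and the elementary rules for entropy (see \cite{R}), we use three classical facts.

\emph{Jensen's inequality.} If $(p_i)$ is a countable probability vector, $q_i>0$ and $\sum q_i\le Z<\infty$, then
\begin{equation}\label{jensen}
-\sum p_i\log p_i\le\log Z-\sum p_i\log q_i ,
\end{equation}
where both sides lie in $[0,\infty]$.

\emph{The Kolmogorov--Sinai theorem} \cite{R}. For a $\sigma$-invariant probability measure $\nu$ put $H_n(\nu):=-\sum_{u\in S^n}\nu[u]\log\nu[u]$. If $H_1(\nu)<\infty$, then
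\begin{equation}\label{ks}
h_\nu(\sigma)=\lim_n\tfrac1nH_n(\nu)=\inf_n\tfrac1nH_n(\nu).
\end{equation}

\emph{Abramov's theorem} \cite{A}. Let $T$ be an ergodic measure-preserving map of a Lebesgue probability space. The first return map to a set of measure $a>0$ has entropy $h(T)/a$ with respect to the normalized measure. (The noninvertible case reduces to the invertible one by taking natural extensions.)

A \emph{potential} is a Borel function $\varphi$ on $I$. For the variational problem to make sense, $\int\varphi\,d\mu$ must exist in $[-\infty,\infty]$ for each liftable $\mu$, and this is understood throughout. Put
$$
E(\mu):=h_\mu(f)+\int\varphi\,d\mu,\qquad
\tilde\varphi(x):=\sum_{k=0}^{\tau(x)-1}\varphi(f^k(x))\quad(x\in\mathcal W).
$$

\begin{proposition}\label{lift}
If $\nu\in\mathcal N$, then $\mu=\pi(\nu)$ is $f$-invariant and ergodic, $H_1(\nu)<\infty$, and
\begin{equation}\label{ak}
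Q_\nu\,E(\mu)=h_\nu(F)+\int\tilde\varphi\,d\nu .
\end{equation}
\end{proposition}

\begin{proof}
Let $L\ge1$ be a Lipschitz constant for $f$. By (H1), $L^{\tau(J)}|J|\ge|K|$. The intervals $J$ are disjoint in $K$, so $\sum_JL^{-\tau(J)}\le1$, and \eqref{jensen} gives $H_1(\nu)\le Q_\nu\log L$.

The equality $Q_\nu\int\varphi\,d\mu=\int\tilde\varphi\,d\nu$ is the definition of $\pi(\nu)$, applied to the positive and negative parts of $\varphi$.

For the entropies, consider the tower $\{(x,k):x\in W,\ 0\le k<\tau(x)\}$. Its map $T$ sends $(x,k)$ to $(x,k+1)$, or to $(F(x),0)$ if $k=\tau(x)-1$. The measure $\hat\nu$ that equals $\nu/Q_\nu$ on each level is invariant and ergodic, and $h_\nu(F)=Q_\nu h_{\hat\nu}(T)$ by Abramov's theorem. The map $p(x,k)=f^k(x)$ makes $(f,\mu)$ a factor of $(T,\hat\nu)$. So $\mu$ is invariant and ergodic, and $h_\mu(f)\le h_{\hat\nu}(T)$.

To reverse this inequality, fix $\delta>0$ and a finite Borel partition $\xi$ of the tower, and put $\xi_n=\bigvee_{i=0}^{n-1}T^{-i}\xi$. Let $\zeta$ be a partition into finitely many floors $G=(J\cap W)\times\{k\}$ and a remainder of measure less than $\delta$. By (H1), $f^k|\bar J$ is a homeomorphism onto its image for $k<\tau(J)$. So $p$ is injective on each $G$, and the sets $p(A\cap G)$, $A\in\xi_n$, generate a finite Borel partition of $I$. Let $\eta$ be its preimage under $p$. Outside the remainder, $\eta\vee\zeta$ refines $\xi_n$. Therefore
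\begin{align*}
n\,h_{\hat\nu}(T,\xi)=h_{\hat\nu}(T^n,\xi_n)
&\le h_{\hat\nu}(T^n,\eta)+H_{\hat\nu}(\zeta)+H_{\hat\nu}(\xi_n\,|\,\eta\vee\zeta)\\
&\le n\,h_\mu(f)+H_{\hat\nu}(\zeta)+\delta n\log\#\xi .
\end{align*}
Divide by $n$, let $n\to\infty$, and then let $\delta\to0$.
\end{proof}

\section{Equilibrium Measures for the Full Shift}\label{shift}

Let $\Psi\colon\Sigma\to\mathbb R$ be a Borel function, and put $\Psi_n=\sum_{k=0}^{n-1}\Psi\circ\sigma^k$. In this section we assume that, for some $V<\infty$,
\begin{equation}\label{hyp}
\sum_{J\in S}\sup_{[J]}e^{\Psi}<\infty,\qquad
|\Psi_n(\omega)-\Psi_n(\omega')|\le V
\end{equation}
whenever $n\ge1$, $u\in S^n$ and $\omega,\omega'\in[u]$.

\begin{proposition}\label{gibbs}
There are $P\in\mathbb R$, $C>0$ and an ergodic $\sigma$-invariant probability measure $m$ such that
\begin{equation}\label{g}
|\log m[u]-\Psi_n(\omega)+nP|\le C
\end{equation}
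for all $n\ge1$, $u\in S^n$ and $\omega\in[u]$.
\end{proposition}

\begin{proof}
We write $a\asymp b$ if $|\log(a/b)|$ is bounded in terms of $V$ alone. For $u\in S^n$ let $u^\infty=uuu\cdots$, and put
$$
w(u):=\exp\Psi_n(u^\infty),\qquad Z_n:=\sum_{u\in S^n}w(u).
$$
By \eqref{hyp}, $Z_n$ is finite and $e^{-2V}\le w(uv)/(w(u)w(v))\le e^{2V}$. Thus $\log Z_n+2V$ is subadditive and $\log Z_n-2V$ is superadditive. Hence $P:=\lim\frac1n\log Z_n$ exists and $|\log Z_n-nP|\le2V$.

The probability measures
$$
m_N:=\frac1{Z_N}\sum_{u\in S^N}w(u)\,\delta_{u^\infty}
$$
are invariant, since $\Psi_N$ is constant along an orbit of period $N$. For $u\in S^n$ and $N>n$,
\begin{equation}\label{mN}
m_N[u]=\frac1{Z_N}\sum_{v\in S^{N-n}}w(uv)\asymp w(u)\frac{Z_{N-n}}{Z_N}\asymp w(u)e^{-nP}.
\end{equation}
There are countably many words, so along a subsequence every $m_N[u]$ converges to a number $m[u]$. Fix $u$ and consider the identities
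$$
\sum_Jm_N[J]=1,\qquad\sum_Jm_N[uJ]=m_N[u]=\sum_Jm_N[Ju].
$$
By \eqref{mN}, the term with index $J$ in each sum is at most a constant times $w(J)$, uniformly for large $N$. By dominated convergence the identities hold for $m$. Kolmogorov's theorem therefore extends $m$ to an invariant probability measure, and \eqref{mN} and \eqref{hyp} give \eqref{g}.

It remains to prove ergodicity. By \eqref{mN}, there is $c>0$ such that
$$
m([u]\cap\sigma^{-n}B)\ge c\,m[u]\,m(B)
$$
for all $u\in S^n$ and all cylinders $B$. An inequality between finite measures passes from cylinders to open sets, which are disjoint unions of cylinders, and then to Borel sets by regularity. So $B$ may be any Borel set. If $\sigma^{-1}B=B$, the same reasoning lets us replace $[u]$ by $\Sigma\setminus B$. This gives $m(\Sigma\setminus B)\,m(B)=0$.
\end{proof}

Since $\Psi$ is bounded above, the quantity
$$
\mathcal E(\nu):=h_\nu(\sigma)+\int\Psi\,d\nu\in[-\infty,\infty)
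$$
is defined for every invariant probability measure $\nu$ with $H_1(\nu)<\infty$.

\begin{theorem}\label{unique}
If $H_1(m)<\infty$, then $\mathcal E(m)=P$. Every ergodic invariant probability measure $\nu\ne m$ with $H_1(\nu)<\infty$ has $\mathcal E(\nu)<P$.
\end{theorem}

\begin{proof}
Integrating \eqref{g} against $m$ shows that $H_n(m)+n\int\Psi\,dm-nP$ is bounded. By \eqref{ks}, $\mathcal E(m)=P$.

For the second claim we may assume $\int\Psi\,d\nu>-\infty$. Let $A$ be a nonempty union of cylinders of length $n$. For $u\in S^n$ put $q_u=m[u]/m(A)$ if $[u]\subset A$, and $q_u=m[u]$ otherwise. Then $\sum q_u\le2$, so \eqref{ks}, \eqref{jensen} and \eqref{g} give
\begin{align*}
n\,h_\nu(\sigma)\le H_n(\nu)
&\le\log2+\nu(A)\log m(A)-\sum_{u\in S^n}\nu[u]\log m[u]\\
&\le\log2+\nu(A)\log m(A)+C+nP-n\int\Psi\,d\nu .
\end{align*}
That is,
\begin{equation}\label{gap}
n\,(\mathcal E(\nu)-P)\le C+\log2+\nu(A)\log m(A).
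\end{equation}
Choose a word $v$ with $\nu[v]\ne m[v]$. Let $A_n$ be the set of sequences for which the frequency of $v$ among the first $n$ symbols is closer to $\nu[v]$ than to $m[v]$. By Birkhoff's theorem, $\nu(A_n)\to1$ and $m(A_n)\to0$. So the right side of \eqref{gap} is negative for $A=A_n$ and large $n$.
\end{proof}

\section{Existence and Uniqueness of Equilibrium Measures}

Set
$$
s_\varphi:=\sup_{\mu\in\mathcal M^*(f)}E(\mu),\qquad\phi^+:=\tilde\varphi-s_\varphi\tau .
$$
An \emph{equilibrium measure} for $\varphi$ is a measure $\mu\in\mathcal M^*(f)$ with $E(\mu)=s_\varphi$. As in \cite{PS05}, each $\tilde\varphi|J$ is taken to extend continuously to $\bar J$. For $\omega\in[J]$, let $\Phi(\omega)$ be the value of this extension at $\kappa(\omega)$. Let $V_n(\Phi)$ be the supremum of the oscillations of $\Phi$ on cylinders of length $n$. The conditions of Pesin and Senti are:
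\begin{enumerate}
\item[(P1)] $\sup_W\phi^+<\infty$;
\item[(P2)] $\varphi$ is continuous on $\mathcal W$, and $V_n(\Phi)\le Ar^n$ for some $A>0$, $0<r<1$ and all $n\ge1$;
\item[(P3)] $\sum_{J\in S}\sup_J\exp\tilde\varphi<\infty$;
\item[(P4)] $\sum_{J\in S}\sup_J\exp(\phi^++\varepsilon\tau)<\infty$ for some $\varepsilon_0>0$ and all $\varepsilon\in[0,\varepsilon_0]$.
\end{enumerate}

\begin{theorem}[Pesin and Senti \cite{PS05}]\label{main}
Suppose that a $C^1$ map $f$ of a compact interval has an inducing scheme $\{S,\tau\}$ and that $\varphi$ satisfies \textup{(P1)--(P4)}. Then $\mathcal M^*(f)$ contains exactly one equilibrium measure for $\varphi$.
\end{theorem}

\begin{proof}
Write $s=s_\varphi$ and $M(t):=\sum_J\sup_J\exp(\tilde\varphi-t\tau)$. If $M(t)<\infty$ and $\nu\in\mathcal N$, apply \eqref{jensen} with $p_J=\nu(J)$ and with the terms of $M(t)$ as the $q_J$. Since $h_\nu(F)\le H_1(\nu)$, formula \eqref{ak} gives
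\begin{equation}\label{one}
Q_\nu\,\bigl(E(\pi(\nu))-t\bigr)\le\log M(t).
\end{equation}
By (P3) we may take $t=0$, and $Q_\nu\ge1$, so $s<\infty$. Condition (P4) excludes $s=-\infty$. Thus $s$ is finite, and in particular $W\ne\emptyset$.

Define $\Psi=\Phi-s\tau(J)$ on $[J]$. By (P4) and (P2), it satisfies \eqref{hyp} with $V=\sum_nV_n(\Phi)$. Take $m$ and $P$ from Proposition~\ref{gibbs}. By \eqref{g} and (P4),
\begin{equation}\label{tail}
\sum_Je^{\varepsilon_0\tau(J)}m[J]\le e^{C-P}M(s-\varepsilon_0)<\infty .
\end{equation}
Together with Proposition~\ref{coding}, this shows that $m\in\mathcal N$. By Proposition~\ref{lift}, every $\nu\in\mathcal N$ has $H_1(\nu)<\infty$ and
\begin{equation}\label{final}
\mathcal E(\nu)=Q_\nu\,\bigl(E(\pi(\nu))-s\bigr)\le0 .
\end{equation}
By Theorem~\ref{unique}, $\mathcal E$ attains its maximum over $\mathcal N$ at $m$ and nowhere else.

This maximum is zero. Indeed, choose $\nu_j\in\mathcal N$ with $E(\pi(\nu_j))\to s$. Inequality \eqref{one} with $t=s-\varepsilon_0$ shows that the numbers $Q_{\nu_j}$ are bounded, so $\mathcal E(\nu_j)\to0$ by \eqref{final}.

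Hence, by \eqref{final} again, a measure $\nu\in\mathcal N$ satisfies $E(\pi(\nu))=s$ if and only if $\nu=m$. So $\pi(m)$ is the unique equilibrium measure.
\end{proof}

{\bf Remark 1.} Condition (P1) follows from (P4) and was not used. Condition (P3) served only to make $s_\varphi$ finite. Condition (P2) served only to give the second inequality in \eqref{hyp}, so the theorem holds whenever $\Phi$ satisfies that inequality.

{\bf Remark 2.} The proof also shows that the equilibrium measure is the lift of a Gibbs measure $m$ with $P=0$. By \eqref{tail} and Markov's inequality,
$$
m(\tau\ge n)\le e^CM(s_\varphi-\varepsilon_0)\,e^{-\varepsilon_0n}.
$$
Thus the exponential tail condition (P5), which \cite{PS05} adds in order to study statistical properties, follows from (P1)--(P4). Those properties and the construction of inducing schemes for unimodal maps are separate results and are not reproved here.

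\end{document}
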